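# Persistence time of a dynamic small world at low density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elements of density $\rho$ rest on a $d$-dimensional lattice until they are touched. They then move as random walkers that jump to a random site with probability $p$. Manrubia, Delgado and Luque argued that the persistence time of such a system scales as $T^*\propto(\rho p)^{-1/(d+1)}$, with a prefactor containing an unknown front velocity. For walkers without exclusion we prove an exact equation for $T^*$. For $d\ge2$ we solve it as $\rho\to0$, uniformly in $p$ and with no free constant. The power law holds only below an explicit threshold $p_c$. It is followed by a regime with $T^*\propto1/\ln(p/p_c)$, and then by a mean-field regime. We also obtain the exact low-density velocity at $p=0$ and prove that the limit shape becomes a Euclidean ball, which answers a question of Fukushima and Kubota.

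---

An insect pest carried in timber, a virus carried by a traveller and a message stored in a mobile device all spread in two ways. Most contacts are local, so that a compact active region grows around the source. Occasionally a carrier travels far and starts a new region. As in small-world networks [1], a few long displacements make the spreading time logarithmic in the size of the system.

Manrubia, Delgado and Luque [2] modelled this situation by a Dynamic Small-World (DSW) of mobile automata. Assuming that jumps are rare, they replaced each active region by a ball expanding at a constant velocity $v$. This gave a persistence time $T^*\propto(v^d\rho p)^{-1/(d+1)}$, where $v$ had to be taken from simulations. Expanding colonies had been treated by renewal methods in ecology [3]. The same picture, known as the gossip process, was later analysed rigorously by Chatterjee and Durrett [4] and by Barbour and Reinert [5]. In these works the deterministic growth of the balls is part of the definition.

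The microscopic process without jumps is the frog model, which has a deterministic limit shape [6]. Fukushima and Kubota [7] recently found the order of its velocity at low density, namely $\sqrt{\rho/\ln(1/\rho)}$ for $d=2$ and $\sqrt\rho$ for $d\ge3$. They suggested that a branching Brownian motion should appear in the limit, and asked whether the rescaled shape tends to a Euclidean ball.

In this letter we start from the walkers themselves. We prove an equation that determines $T^*$ for all $\rho$ and $p$, and deduce from it the law of [2] as $p\to0$. We then show that a dilute active region spends a long time filling up before it expands as a ball. We determine this delay, the velocity and the shape. Together they give our main result, Eq. (13), which is the asymptotic value of $T^*$ at low density over the whole range $0<p<1$.

Our system lives on a periodic lattice of $N=L^d$ sites. Each site independently holds an inactive element with probability $\rho$. One further element, the seed, is placed at the origin and is active. A time step has two parts:

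i) Each active element independently jumps to a uniformly chosen site with probability $p$, and otherwise moves to a random neighbour.

ii) An inactive element becomes active when its site is visited. The origin counts as visited at $t=0$.

This is the system of [2] with two changes: there is no hard-core exclusion, and activity passes on a site rather than between adjacent sites. The geometrical argument of [2] uses neither detail, but our proofs concern the model just defined.

We assign each element its whole trajectory in advance. A *chain* to $x$ is a sequence of distinct elements, beginning with the seed, in which each walks to the initial site of the next and the last walks to $x$. The first visit to $x$ occurs at the smallest total duration of such a chain. Hence ignoring elements, or parts of trajectories, can only delay visits.

We write $a\sim b$ when $a/b\to1$, and $a\asymp b$ when $a/b$ stays between positive constants. The abbreviation w.h.p. means with probability tending to one. Let $S_n$ be simple random walk on $\mathbb Z^d$, let $R_n$ be its range, and put
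$$g(z)=\sum_{n\ge0}(1-z)^n\,\mathbb P(S_n=0).$$
Besides the local central limit theorem, we use the following classical facts [8,9].

- The function $g(z)$ decreases and $zg(z)$ increases. For $d=1$, $g(z)=[z(2-z)]^{-1/2}$.
- For $d=2$, $g(z)\sim\pi^{-1}\ln(1/z)$ as $z\to0$, and $|R_n|\ln n/(\pi n)\to1$ in mean square.
- For $d\ge3$, $g(0)=1/\gamma_d$, where $\gamma_d$ is the probability of never returning, and $|R_n|/(\gamma_dn)\to1$ in mean square.

By a *domain* we mean the process on $\mathbb Z^d$ in which an element is removed when it jumps. Let $t_p(x)$ be the time of the first visit to $x$ in a domain, and let $V_p(t)$ be the number of sites visited by time $t$. Define
$$\Phi_p(s)=\sum_x\mathbb E\,e^{-st_p(x)}=s\int_0^\infty e^{-st}\,\mathbb EV_p(t)\,dt .\tag{1}$$
Since $t_p(x)\ge|x|$, this function is finite and continuous for $s>0$. It is nonincreasing and at least 1, so the equation
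$$e^\lambda-1=\rho p\,\Phi_p(\lambda)\tag{2}$$
has a unique positive root. We define the persistence time as $T^*=1/\lambda$. In the picture of [2], the inverse growth rate and the time of the first jump differ only by a numerical factor.

Let $T_{\rm typ}$ be the activation time of a randomly chosen element, and $T_{\rm all}$ that of the last one. We first show that, for fixed $\rho\in(0,1]$ and $p\in(0,1)$,
$$\frac{T_{\rm typ}}{\ln N}\to T^*,\qquad\frac{T_{\rm all}}{\ln N}\to T^*+\frac{g(p)}{\rho}\tag{3}$$
in probability as $L\to\infty$.

Let each element removed from a domain become the seed of a new, independent domain. The number $J$ of steps up to and including its first jump satisfies $\mathbb Ee^{-sJ}=p/(e^s-1+p)$. Also, $t_p(x)$ is independent of the occupation of $x$ and of the trajectory starting there. The birth times of the daughters of a domain therefore have Laplace transform
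$$m(s)=\frac{p\,[1+\rho\Phi_p(s)]}{e^s-1+p}.$$
This decreases strictly, and Eq. (2) says that $m(\lambda)=1$.

This branching process dominates the true one. To see it, give each domain its own copy of $\mathbb Z^d$ and project the daughters onto the periodic lattice with independent uniform shifts. Run the true process chronologically. When a site is first visited, read its occupation and the trajectory of its element from the copy in which the visitor is moving, breaking ties by a fixed rule. No variable is read twice, so the process has the correct law. By induction, no visit occurs earlier than its counterpart in the branching process.

For $s>\lambda$, the mean number of sites visited by time $t$ is thus at most $e^{st}\Phi_p(s)/[1-m(s)]$. In particular, w.h.p. at most $N^{1-\epsilon/2}$ sites are visited by time $(1-\epsilon)T^*\ln N$.

For the opposite bound, fix $s<\lambda$ and keep only births from domains of age at most $K$. These involve only a cube of radius $K$ around the landing site. Treat the domains in order of birth, and reject one if its cube meets that of a domain already accepted. While fewer than $\delta N$ have been accepted, the conditional probability of rejection is at most $\delta'=\delta(4K+1)^d$. We reject further domains at random to make it exactly $\delta'$.

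Up to that point the accepted domains form a multitype Galton–Watson process with bounded offspring, the type being the time left until birth. It is irreducible and aperiodic, since a seed can jump at any age. For large $K$ and small $\delta'$ its growth rate exceeds $s$. Its survival probability is then close to one, because an untruncated domain always has a daughter and sometimes has several. On survival it grows at its mean rate, by the Kesten–Stigum theorem [10].

With probability close to one, therefore, $\delta N$ sites are visited by time $s^{-1}\ln N$. Successively visited sites are occupied independently, so at least $\rho\delta N/2$ elements are then active. In $n$ more steps their jumps miss a given site with probability at most $e^{-np\rho\delta/2}$. Taking $n=\lceil\sqrt{\ln N}\rceil$ leaves $o(N)$ sites unvisited, which proves the first limit in (3).

For the second limit, take $n=\lfloor c\ln N\rfloor$. Let $q_{xy}$ be the probability that a trajectory from $x$ visits $y$ within $n$ steps. On average, a stretch between jumps lasts $1/p$ steps and covers $1/[pg(p)]$ sites. Two positions separated by a jump coincide with probability $1/N$. By the renewal theorem and symmetry,
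$$\sum_xq_{xy}\sim\frac n{g(p)},\qquad\text{while}\qquad q_{xy}\le(1-p)^{|x-y|}+\frac nN.\tag{4}$$
An element is uniformly distributed after its next jump, so it visits a given site within $n$ steps with probability at least $(1-o(1))n/[Ng(p)]$. Once $(\rho-o(1))N$ elements are active, the mean number of sites still unvisited $n$ steps later is at most $N^{1-c\rho/g(p)+o(1)}$. This vanishes if $c>g(p)/\rho$.

Conversely, condition on the history up to time $(1-\epsilon)T^*\ln N$. Choose $N^{1-o(1)}$ sites farther than $n$ from each other and from the visited set. Let all elements, active or not, make $n$ more steps. Call a chosen site $y$ *spared* if it is occupied and no other element visits it. Its element is then still inactive in the true process.

The elements that were already active reach $y$ with probability $o(1)$. By (4), $\sum_xq_{xy}^2$ is bounded and $q_{xy}\le1-p/2$ for $x\ne y$. Hence
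$$\mathbb P(y\text{ spared})\sim\rho\prod_{x\ne y\ \text{unvisited}}(1-\rho q_{xy})\ge N^{-c\rho/g(p)-o(1)}.$$
The mean number of elements visiting two given chosen sites is $O(n^2/N)$. The probability that both are spared is therefore asymptotic to the product of their probabilities. If $c<g(p)/\rho$, Chebyshev's inequality gives a spared site w.h.p., and (3) is proved. Coupon-collector terms like $g(p)/\rho$ are known for rumours on complete graphs [11] and for frogs with finite lifetimes [12].

Two bounds on $\Phi_p$ will be used throughout. With $p'=-\ln(1-p)$, the first is
$$\Phi_0(s+p')\le\Phi_p(s)\le\Phi_0(s).\tag{5}$$
Indeed, removals only delay visits, and an optimal chain for $p=0$ escapes them with probability $(1-p)^{t_0(x)}$.

The second comes from summing over chains, as is done in a different form in [7,13]. Put $1-z=(1-p)e^{-s}$ and $\phi(\xi)=d^{-1}\sum_i\cosh\xi_i$. Let $\tau_y$ be the hitting time of $y$ by $S_n$. Decomposing the Green function at $\tau_y$ gives, when $(1-z)\phi(\xi)<1$,
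$$h=\sum_ye^{\xi\cdot y}\,\mathbb E(1-z)^{\tau_y}=\frac1{g(z)\,[1-(1-z)\phi(\xi)]}.$$
The elements of a chain are distinct, so their trajectories are independent. If $\rho h<1$, it follows that
$$h\le\sum_x\mathbb E\,e^{\xi\cdot x-st_p(x)}\le\sum_{k\ge0}\rho^kh^{k+1}=\frac h{1-\rho h},\tag{6}$$
where the lower bound counts the seed alone. Setting $\xi=0$ and using $e^s-1+p=e^sz$ in (2), we find
$$\lambda\le s\quad\text{whenever}\quad1-e^{-s}\ge\rho/g(z).\tag{7}$$

These bounds settle the case of frequent jumps. Suppose that $\rho\to0$ and $\rho/g(p)=o(p)$. For $s=(1\pm\epsilon)\rho/g(p)$ we have $z\sim p$ and $g(z)\sim g(p)$. Equation (7) and the lower bound in (6) then give
$$T^*\sim g(p)/\rho.\tag{8}$$

They also settle the limit $p\to0$ at fixed $\rho$. The shape theorem [6] provides a compact convex set $B_\rho$ with nonempty interior and the following property. At $p=0$, almost surely, the set visited by any large time $t$ contains the sites of $(1-\epsilon)tB_\rho$ and lies inside $(1+\epsilon)tB_\rho$. A second element at the origin does not affect this, since the visited set is then a union of two such sets. Bounded convergence gives $\mathbb EV_0(t)\sim|B_\rho|t^d$, and so $\Phi_0(s)\sim d!\,|B_\rho|s^{-d}$ as $s\to0$. Since $p'=o(p^{1/(d+1)})$, Eqs. (2) and (5) yield
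$$T^*\sim\big(d!\,|B_\rho|\,\rho p\big)^{-1/(d+1)}.\tag{9}$$
This proves the exponent of [2]. For $d=1$ we have $B_\rho=[-v,v]$, and we recover their growth rate $\sqrt{2v\rho p}$.

We now let $\rho\to0$ with $p$ arbitrary, beginning with $d=1$. In (6) take $p=0$, $s=8\rho^2$ and $\xi=\pm2\rho$, so that $\rho h\to2/3$. The mean number of sites with $|x|>4\rho t$ visited by time $t$ is then $O(1/\rho)$. Hence $\mathbb EV_0(t)\le8\rho t+C/\rho$.

For a lower bound, let $x_1<x_2<\cdots$ be the positive occupied sites. When $x_k$ is reached, the elements of $x_{k-2}$, $x_{k-1}$ and $x_k$ are active. So $t_0(x_{k+1})-t_0(x_k)$ is at most the smallest of their three hitting times of $x_{k+1}$. Given the sites, these times are independent, and each exceeds $t$ with probability at most $C(x_{k+1}-x_{k-2})/\sqrt t$. Their minimum has mean $O(\rho^{-2})$. The seed reaches $x_3$ in time $O(\rho^{-2})$ with probability $3/4$, so $t_0(x_k)\le Ck\rho^{-2}$ with probability at least $1/2$.

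Since $\rho\,\mathbb EV_0(t)$ is the mean number of activated elements, we get $\mathbb EV_0(t)\ge c\rho t$. For $t=O(\rho^{-2})$ the range of the seed already gives this. Thus $c\rho/s\le\Phi_0(s)\le8\rho/s+C/\rho$.

If $p=O(\rho^2)$, Eqs. (2) and (5) now give $\lambda\asymp\rho\sqrt p$. If $p/\rho^2\to\infty$, Eq. (8) gives $\lambda\sim\rho\sqrt{p(2-p)}$. Therefore, at low density and uniformly in $p$,
$$T^*\asymp\frac1{\rho\sqrt p}\qquad(d=1).\tag{10}$$
The same bounds show that $v\asymp\rho$. In one dimension the law of [2] thus has the right order even when jumps are frequent.

The situation is different for $d\ge2$. Introduce
$$r=\frac\rho{g(\rho)},\qquad\ell=\frac1{\sqrt{rd}},\qquad M=\rho\ell^d,\qquad\Lambda=\ln M,\qquad v=\sqrt{\frac{2r}d},\qquad t_{\rm sat}=\frac\Lambda r.\tag{11}$$
A walker meets inactive elements at rate $r$ and diffuses a distance of order $\ell$ between encounters. A cell of side $\ell$ holds $M$ elements on average. Here $M\to\infty$, so saturating a cell takes the long time $t_{\rm sat}$. With $\omega_d$ the volume of the unit ball, put
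$$p_c=\frac1{\rho\,\omega_dv^d\,t_{\rm sat}^{\,d+1}},\qquad F_d(y)=\int_1^\infty e^{-ya}\,[a(a-1)]^{d/2}\,da.\tag{12}$$
The function $F_d$ decreases from $\infty$ to $0$. Our main result is that, as $\rho\to0$ and uniformly in $p$,
$$\boxed{\;T^*\sim\begin{cases}t_{\rm sat}\big/F_d^{-1}(p_c/p),&0<p\le r,\\[3pt]g(p)/\rho,&r\le p<1.\end{cases}\;}\tag{13}$$

The proof rests on a description of a single domain at $p=0$. Define
$$\theta(x)=\frac{t_{\rm sat}}2+\sqrt{\frac{t_{\rm sat}^2}4+\frac{|x|^2}{v^2}},$$
where $|x|$ is the Euclidean norm. The set $\{\theta\le t\}$ is empty before $t_{\rm sat}$, and afterwards it is a ball of radius $v\sqrt{t(t-t_{\rm sat})}$. We shall show that, for each $\epsilon\in(0,1/10)$, all small $\rho$ and all $t\ge0$,
$$\rho\,\mathbb E\#\{x:\ t_0(x)\le t,\ \theta(x)>(1+3\epsilon)t\}\le C_\epsilon\min\{e^{(1+\epsilon)rt},\,Me^{-\epsilon rt}\},\tag{14}$$
and that
$$\sup_x\ \mathbb P\big(t_0(x)>(1+\epsilon)\theta(x)\big)\to0\qquad(\rho\to0).\tag{15}$$

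While proving (14) and (15) we measure time in units of $1/r$ and length in units of $\ell$. A trajectory then converges to a standard Brownian motion $W$, and in time $a$ it covers $\sim a/\rho$ sites. In these units
$$\theta-\frac{|x|^2}{2\theta}=\Lambda,\qquad\max\{\Lambda,|x|/\sqrt2\}\le\theta(x)\le\Lambda+|x|/\sqrt2.$$

To prove (14), apply (6) with $p=0$, $|\xi|=a/\ell$ and $s=r(1+\epsilon+a^2/2)$, where $0\le a\le2$. Then $g(z)\sim\rho/r$ and $\phi(\xi)=1+ra^2/2+O(r^2)$, so $\rho h\to1/(1+\epsilon)$ uniformly. Choose finitely many unit vectors such that every $x$ has projection at least $(1-\epsilon/8)|x|$ on one of them. Summing over these directions gives
$$\rho\,\mathbb E\#\{x:\ t_0(x)\le t,\ |x|\ge R\}\le C_\epsilon\exp\Big[\Big(1+\epsilon+\frac{a^2}2\Big)t-\Big(1-\frac\epsilon8\Big)aR\Big].\tag{16}$$

The choice $a=R=0$ gives the first bound in (14). It also gives the second when $t'=(1+3\epsilon)t$ is less than $\Lambda$. If $t'\ge\Lambda$, take $R^2=2t'(t'-\Lambda)$ and $a=R/t'$. The exponent in (16) is then at most
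$$(1+\epsilon)t-(1-\epsilon/4)(t'-\Lambda)\le\Lambda-\epsilon t,$$
as required.

To prove (15) we reveal the randomness gradually. Let $\mathcal X$ be the set of sites whose occupation has been examined. It initially contains the origin, whose resident element we never use. A *walker* at $(y,t)$ is an element known to reach $y$, at a specified step of its trajectory, no later than time $t$, and whose later steps are unrevealed.

A *trial* of duration $\Delta$ starts from one walker. We reveal its path for a time $\Delta$ and examine, in order, the sites on it that are not in $\mathcal X$. Each element found is treated in the same way for the time that remains, one element after another. We abort the trial if it would examine more than $H/\rho$ sites, where $H>\Delta$ is a constant. Otherwise the endpoints of all these paths are the new walkers.

Suppose that $|\mathcal X|=o(\ell^d)$. We claim that, uniformly in $\mathcal X$, the new walkers converge in law to the particles at time $\Delta$ of a binary branching Brownian motion of rate one. The limit is taken to be empty if the total duration of its branches exceeds $H$.

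Consider a path of $n\le\Delta/r$ steps from any site, and let $k=\lfloor\delta/r\rfloor$. The Markov property at step $k$ and the bound $\mathbb P(S_k=y)\le Ck^{-d/2}$ give
$$\rho\,\mathbb E|R_n\cap\mathcal X|\le\rho\,\mathbb E|R_k|+Ck^{-d/2}|\mathcal X|\;\rho\,\mathbb E|R_n|=\delta+o(1).\tag{17}$$
As $\delta$ is arbitrary, the path meets $(a+o(1))/\rho$ unexamined sites by time $a$, in probability. Given the path, they are occupied independently with probability $\rho$. The discovery times therefore converge to a Poisson process of rate one, independent of the limiting Brownian path. During the trial $\mathcal X$ grows by at most $H/\rho=o(\ell^d)$ sites, so the same holds conditionally for each later path. The limiting tree is finite, and the claim follows.

We next prove (15) for $|x|\le K\Lambda$, with $K$ fixed. In a first stage we grow a population along the segment from $0$ to $x$. We select descendants by their displacement, as is usual for branching random walks [14]. Fix a large $A$ and put
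$$\eta=\epsilon/A,\qquad t=(1+\epsilon)\theta(x),\qquad u=x/t,\qquad b=e^{\Delta\Lambda/t}.$$
Then $\Lambda\le t=O(\Lambda)$, and the equation for $\theta$ gives $1-|u|^2/2\ge\Lambda/t+\epsilon/2$.

Choose $\Delta$, independently of $x$ and $\rho$, so large that $b\ge2$, $e^{\epsilon\Delta/2}\ge8$ and $\mathbb P(|W_\Delta|<\eta\Delta)\ge1/2$. Call a new walker *successful* if its displacement during the trial is within $\eta\Delta$ of $u\Delta$. In branching Brownian motion the mean number of successful particles is
$$e^\Delta\,\mathbb P(|W_\Delta-u\Delta|<\eta\Delta)\ge\tfrac12e^{\Delta(1-|u|^2/2)}\ge4b.$$
Here we shifted the Gaussian density and used the symmetry of the ball.

Take $H$ so large that aborting, and counting at most $H$ successes, lowers this mean by less than one. For small $\rho$, each trial then yields a number of successes in $[0,H]$ with conditional mean at least $3b$. This is uniform in $u$, which ranges over a compact set. By Chebyshev's inequality for martingales, $m$ consecutive trials yield fewer than $2bm$ successes with probability at most $H^2/m$.

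A preliminary trial of the seed, with larger constants, produces any prescribed number $m_0$ of walkers with probability as close to one as we wish. It does so within time and distance $O(1)$. We then perform $\lceil t/\Delta\rceil$ rounds, with one trial per walker in each. After each round we retain
$$m_{j+1}=\min\{\lceil bm_j\rceil,\,m_*\},\qquad m_*=\lceil M/\Lambda^2\rceil,$$
successful walkers. All these trials examine $O(\Lambda m_*/\rho)=O(\ell^d/\Lambda)$ sites, so the condition on $\mathcal X$ holds throughout.

The probability that some round fails is at most $\sum_jH^2/m_j\le2H^2/m_0+o(1)$. Since $b^{t/\Delta}=M$, the first stage ends at time $t+O(1)$ with $m_*$ walkers. All are within $\eta t+O(1)$ of $x$.

The second stage must hit the site $x$ itself. This needs more than $M$ walkers, which is beyond the range of (17), so we use longer rounds of $n=\lfloor A^2/r\rfloor$ steps. By the local central limit theorem, a walker hits a given site at displacement $y$, $|y|\le3A$, within one round with probability at least
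$$\frac{\sum_{k\le n}\mathbb P(S_k=y)}{\sum_{k\le n}\mathbb P(S_k=0)}\ge\frac{c_1A^{2-d}}M.\tag{18}$$
The constants $c_1,c_2,\kappa,C$ of this stage depend only on $d$.

For each walker, move from its position a distance $2A$ towards $x$, stopping at $x$ if it is closer. Let $Q$ be the ball of radius $A$ about the point reached. Suppose that at most half of the sites of $Q$ are in $\mathcal X$. By (18), the number of unexamined sites of $Q$ visited in the round has mean at least $c_2A^2/\rho$. Its second moment is at most $\mathbb E|R_n|^2\le2A^4/\rho^2$. By the Paley–Zygmund inequality, it is at least $c_2A^2/(2\rho)$ with probability at least $\kappa=c_2^2/8$.

When this happens we examine exactly $\lceil3/(\kappa\rho)\rceil$ of those sites, which is possible for large $A$. Otherwise we examine none. The elements found are the walkers of the next round, and start from their initial sites. Their number has conditional mean at least 3 and second moment at most $C$. So $m$ walkers produce at least $2m$, except with probability $C/m$. Each round reduces our bound on their distance from $x$ by $A$, until that bound equals $A$.

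We first retain $m_*$ walkers for $\eta t/A+O(1)$ rounds, after which all lie within $A$ of $x$. We then double their number in each round until it exceeds $A^{d-1}M$. This takes $O(\ln\Lambda)$ rounds. At all times
$$|\mathcal X|\le o(\ell^d)+CA^{d-1}\ell^d,$$
whereas $Q$ has $\sim\omega_dA^d\ell^d$ sites. The supposition about $Q$ therefore holds for large $A$. These rounds fail with total probability $O(\Lambda/m_*)=o(1)$.

In one last round, by (18), all the walkers miss $x$ with probability at most $e^{-c_1A}$. The total time used is at most
$$t+A\eta t+O(\ln\Lambda)=\big[(1+\epsilon)^2+o(1)\big]\theta(x).$$
We may take $A$, and then $m_0$, as large as we please, and $\epsilon$ is arbitrary. This proves (15) for $|x|\le K\Lambda$, for every fixed $K$.

Larger distances are handled by a block argument. Let $|x|>K\Lambda$ with $K\ge10$, and choose an integer $n$ such that $D=|x|/n\in[K\Lambda,2K\Lambda]$. Take a planar square grid of spacing $D$ that has $0$ and $x$ as vertices on one axis. For each vertex $w$, let $w^*$ be the nearest occupied site. Put
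$$t_D=(1+\epsilon)\big[\Lambda+(D+2)/\sqrt2\big],$$
which is less than $D$ for small $\rho$. Call an edge $w_1w_2$ *open* if the following hold:

- Each $w_i^*$ is within distance 1 of $w_i$.
- From each $w_i^*$ there is a chain to the other, of duration at most $t_D$, whose elements all start within $3D$ of $w_i^*$.

Each edge is open w.h.p. Indeed, the $\lceil k/\rho\rceil$ sites nearest a vertex lie within distance $o(1)$ of it, and contain an element with probability at least $1-e^{-k}$. Whether a site is reached does not depend on its own occupation. By the case already proved, the mean number of pairs of elements in the two sets that are not joined within time $t_D$ is thus $k^2o(1)$. We let $\rho\to0$ and then $k\to\infty$. The restriction to distance $3D$ costs $o(1)$ per pair, because (16) with $a=\sqrt2$ bounds the mean number of elements activated farther away by $C_\epsilon e^{-D}$. In the same way, w.h.p. there are chains of duration at most $2\Lambda$ from the seed to $0^*$ and from $x^*$ to $x$.

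Call a vertex *bad* if one of its edges is not open. Group the bad vertices into clusters, counting diagonal neighbours as adjacent. A vertex is bad with probability $o(1)$, and the range of dependence is a fixed number of grid steps. A Peierls count therefore shows that the cluster of a given vertex has mean size $o(1)$. It also shows that w.h.p. neither $0$ nor $x$ belongs to a cluster or is enclosed by one.

The outer boundary of a finite cluster $\mathcal C$ is a connected set of vertices that are not bad [15], and it has at most $8|\mathcal C|$ of them. As in [16], we follow the axis and go around each cluster that we meet. The mean added length is $o(n)$. Hence w.h.p., uniformly in $n$, an open path of at most $(1+\epsilon)n$ edges joins $0$ to $x$. Joining its chains and erasing loops gives
$$t_0(x)\le(1+\epsilon)n\,t_D+4\Lambda\le(1+\epsilon)^2(1+C/K)\,\theta(x).$$
As $\epsilon$ and $K$ are arbitrary, (15) is proved.

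We return to lattice units. Letting $t\to\infty$ in (14) and $|x|\to\infty$ in (15) shows that $B_\rho$ lies between the Euclidean balls of radii $(1\pm o(1))v$, where
$$v\sim\sqrt{\frac{\pi\rho}{\ln(1/\rho)}}\quad(d=2),\qquad v\sim\sqrt{\frac{2\gamma_d\,\rho}d}\quad(d\ge3).\tag{19}$$
This answers the question of [7] on the shape, and replaces the two-sided bounds of that work by exact asymptotics. The value of $v$ is Fisher's velocity [17] for growth rate $r$ and diffusion constant $1/(2d)$.

It remains to solve Eq. (2). Define
$$\Psi(s)=\int_{\mathbb R^d}e^{-s\theta(x)}\,dx=\frac s{\rho p_c}F_d(st_{\rm sat}).$$
The function $\theta$ has Lipschitz constant $1/v$, and $r/v\to0$. For $s=O(r)$ the integral is therefore asymptotic to the corresponding lattice sum. The region $|x|\le\ell$ alone gives
$$\Psi(s)\ge c\,\ell^de^{-st_{\rm sat}}\qquad(s\le r).\tag{20}$$
We claim that, uniformly in $0<s\le r$,
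$$(1-o(1))\,\Psi\big((1+\epsilon)s\big)\le\Phi_0(s)\le(1+o(1))\,\Psi\Big(\frac s{1+3\epsilon}\Big).\tag{21}$$

The lower bound follows at once from (15). For the upper bound, split $V_0(t)$ in (1) according to whether $\theta(x)\le(1+3\epsilon)t$. The sites that satisfy this inequality give the term shown. The others are controlled by (14), whose two bounds cross at $\bar t=t_{\rm sat}/(1+2\epsilon)$. Integrating on each side of $\bar t$, we find that they contribute $O(\ell^de^{-(s+\epsilon r)\bar t})$. By (20), this is smaller than the term shown by a factor $O(M^{-\epsilon/(1+2\epsilon)})$.

To obtain (13) uniformly in $p$, it suffices to treat sequences along which $p/r$ has a limit in $[0,\infty]$. If the limit is infinite, then $pg(p)/\rho\to\infty$, because $zg(z)$ increases and $g(kr)\sim\rho/r$ for each fixed $k$. Equation (8) then applies. In the other cases, (7) with $s=(1+\epsilon)r$ gives
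$$\lambda\le(1+o(1))\,r.\tag{22}$$
We shall also use $p_c\asymp r/(M\Lambda^{d+1})$ and the elementary limits
$$F_d(y)\sim d!\,y^{-d-1}\quad(y\to0),\qquad\ln F_d(y)\sim-y\quad(y\to\infty).\tag{23}$$

Suppose that $p/r\to c\in(0,\infty)$. Both lines of (13) are then asymptotic to $1/r$. The convergence of trials, with $H\to\infty$, gives $\liminf\rho\,\mathbb EV_0(a/r)\ge e^a-1$. By Fatou's lemma, $\liminf\rho\Phi_0(\nu r)\ge1/(\nu-1)$ for $\nu>1$. Take $s=(1-\epsilon)r$ with $\epsilon<c$. Then (5) gives
$$\rho p\,\Phi_p(s)\ge(1-o(1))\frac{c\,r}{c-\epsilon}>e^s-1.$$
So $\lambda\ge s$, and with (22) we get $\lambda\sim r$.

Finally, suppose that $p/r\to0$. Put $\lambda_0=F_d^{-1}(p_c/p)/t_{\rm sat}$, which is the root of $\lambda_0=\rho p\Psi(\lambda_0)$. By (23), $\lambda_0\le(1+o(1))r$. Moreover $p=o(\lambda_0)$. This is clear if $\lambda_0\ge r/2$, and otherwise (20) gives $\lambda_0/p\ge\rho\Psi(r/2)\ge c\sqrt M$.

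For $s=\lambda_0/(1+2\epsilon)$ we eventually have $s+p'\le\lambda_0/(1+\epsilon)\le r$. Equations (5) and (21) then give $\rho p\Phi_p(s)\ge(1-o(1))\lambda_0>e^s-1$, so $\lambda\ge s$.

For $s=(1+3\epsilon)\lambda_0$ there are two possibilities. If $s\le r$, the same equations give $\rho p\Phi_p(s)\le(1+o(1))\lambda_0<e^s-1$, so $\lambda\le s$. If $s>r$, Eq. (22) gives $\lambda\le(1+o(1))s$. Thus $\lambda\sim\lambda_0$, and the proof of (13) is complete.

By (23), the solution contains three regimes:

| Jump probability | Asymptotic value of $T^*$ |
|---|---|
| $p\ll p_c$ | $(d!\,\omega_dv^d\rho p)^{-1/(d+1)}$ |
| $p_c\ll p\le r$ | $t_{\rm sat}/\ln(p/p_c)$ |
| $r\le p<1$ | $g(p)/\rho$ |

The first line is the law of [2], now with its velocity and amplitude determined. For $p\gg p_c$ that law underestimates $T^*$ by a diverging factor. The second regime is absent from models of balls that expand from birth [2,4,5], because it comes from the delay $t_{\rm sat}$. It is wide for $d\ge3$, where $p_c\asymp\rho^{d/2}/[\ln(1/\rho)]^{d+1}$. Along $p=\rho^\beta$ with $1<\beta<d/2$ we obtain
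$$T^*\sim\frac{d-2}{d-2\beta}\;\frac1{\gamma_d\,\rho}.\tag{24}$$
In this range, multiplying the number of jumps by a power of $1/\rho$ speeds up the signal only by a constant factor.

Several questions remain open. We have taken $L\to\infty$ before $\rho\to0$, and we have not estimated the corrections to (13). They may decay very slowly in $d=2$, where $\Lambda\sim\ln\ln(1/\rho)$. In $d=1$ with $p=O(\rho^2)$ we have found the order of $T^*$ but not its amplitude. Our proofs also rely on the chain representation, which hard-core exclusion destroys. We expect (13) to hold for the original automata of [2], with $1/g$ replaced by the rate at which a walker's neighbourhood sweeps new sites, but we have not proved this.
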